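# FULL-PERIOD MAPPINGS FOR THE STUDY OF LONG-TIME CORRELATIONS

Claude

*Autonomous unpublished manuscript*

*Abstract* A reversible area-preserving mapping computed in fixed-point arithmetic on $N$ points is expected to have periods of order $N^{1/2}$. We show that a change of at most two units in the last place gives every orbit the period $N$. No tables are needed, and a step takes $O(\log N)$ evaluations of the mapping on average. A version with exact time-reversal symmetry is constructed, and lower bounds on the cost are proved.

## Introduction

Correlations in an area-preserving mapping can decay very slowly, and the time over which they can be measured is limited by the period of the computed orbit. Rannou [1] studied this period for one-to-one mappings of a lattice. Karney [2] showed that fixed-point arithmetic gives one-to-one mappings at full machine precision, in particular for

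$$Q:\qquad y'=y+g(x),\quad x'=x+y'. \tag{1}$$

For a lattice of $N$ points he estimated the period as $T\sim N^{1/2}$, which is about $10^{14}$ with 48-bit coordinates. Such lattice mappings were developed further by Earn and Tremaine [3]. The estimate comes from a random model, later analyzed in detail by Roberts and Vivaldi [4]. It guarantees nothing about a particular orbit.

Much longer periods are possible in principle. Lax [5] and Alpern [6] showed that a measure-preserving homeomorphism can be approximated by a permutation with a single cycle. Their arguments treat the whole lattice at once, which is out of the question when $N=2^{96}$. Cycles are joined without tables in the theory of shift registers, for example by Jansen, Franx, and Boekee [7], but those methods are fast because the cycles to be joined are short.

Here we obtain $T=N$ for every orbit, with no assumption about the cycles of the original mapping and at an average cost of $O(\log N)$. We also give a version of constant cost whose period, in the random model, is $N-O(N^{1/2})$. We then show that a single cycle is compatible with the exact time-reversal symmetry of Eq. (1), and we bound the cost from below.

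Three ingredients are borrowed. These are Alpern's use of exchanges between neighboring points, the representation of a cycle by its least element [7], and the two-sided search of Fich, Munro, and Poblete [8]. To our knowledge, the four results labeled (A)–(D) below are new.

## The Numerical Problem

We measure $x$ and $y$ in units of the last place and take both modulo $M$, where $M$ is a multiple of 4. The distance between two points is the larger of their coordinate differences modulo $M$. Replacing $g$ by an integer-valued approximation $g^*$ gives a permutation $Q^*$ of $N=M^2$ points. It is the product $Q^*=JB$ of the involutions

$$J(x,y)=(x-y,\,-y),\qquad B(x,y)=(x,\,-y-g^*(x)), \tag{2}$$

so that $JQ^*J=Q^{*-1}$. (Products act from right to left.)

This symmetry forces the cycles to be short on average [1,4]. The fixed points of $J$ are the $M$ points of the axis $y=0$. If $JPJ=P^{-1}$ and $Jz=z$, then $JP^nz=P^{-n}z$. Hence $P^nz$ is on the axis only when $2n$ is a multiple of the period, and *a cycle meets the axis at most twice*. There are therefore at least $M/2$ cycles, and their mean length is at most $2N^{1/2}$, however $g$ is rounded.

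Breaking the symmetry or carrying more digits may lengthen typical orbits, but neither provides a guarantee. Attaching a counter lengthens the period of the enlarged state, but it does not stop the point $(x,y)$ from recurring. We want a rule which depends on the present point alone and which visits the whole lattice before it repeats.

Let us number the points by $z=x+My$, with $0\le x,y<M$. A change of at most 2 in $z$ changes $x$ by at most 2 and $y$ by at most 1, modulo $M$. Our basic result is the following.

**(A)** *Let $P$ be any permutation of $0,\dots,N-1$, and let $1\le m\le N$. Let $S$ be the union of those cycles of $P$ which contain a number less than $m$. Let $c$ be the number of these cycles, and suppose that none contains more than $k$ numbers less than $m$. Then there is a permutation $F$ with these properties:*

1. *$S$ is a single cycle of $F$, and $F=P$ outside $S$.*
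2. *$|F(z)-P(z)|\le2$ for all $z$, and $F(z)\ne P(z)$ for at most $2(c-1)$ points.*
3. *$F(z)$ is computed from $z$ alone with a fixed number of registers. The number of evaluations of $P$ or $P^{-1}$, averaged over $S$, is at most $3+2\log_2k$.*

The choice $m=N$ gives a single cycle through all $N$ points.

## Joining the Cycles

We call the least element of a cycle its *leader*. To each leader $j$ with $1\le j<m$ we attach the exchange $\tau_j$ of $j-1$ and $j$. Since 0 is always a leader, there are $c-1$ exchanges.

Consider the graph whose vertices are the $c$ cycles in $S$, and in which $\tau_j$ is an edge from the cycle of $j$ to the cycle of $j-1$. The second cycle has a smaller leader than the first. Following edges from any vertex therefore brings us to the cycle of 0. The graph is connected and has $c-1$ edges, so it is a tree.

Multiplying a permutation by an exchange of points on two different cycles merges these cycles and leaves the others alone. Suppose we multiply $P$ on the left by the $\tau_j$, one at a time and in any order. By induction, the cycles in $S$ at each stage correspond to the components formed by the edges used so far. The next edge joins two different components because the graph is a tree. At the end $S$ is a single cycle.

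We choose the order so that no point moves far. Let $\sigma_0$ be the product of the $\tau_j$ with $j$ even, and let $\sigma_1$ be the product of those with $j$ odd. Each is a product of disjoint exchanges and moves a point by at most 1. We define

$$\sigma=\sigma_1\sigma_0,\qquad F=\sigma P. \tag{3}$$

Since $\sigma$ moves at most $2(c-1)$ points, all of them in $S$, properties 1 and 2 follow. For example, if $P$ is the identity and $m=N=4$, then $F$ is the cycle $0\to1\to3\to2\to0$.

## Operations Needed for One Step

To apply $\sigma_0$ or $\sigma_1$ to a point, we need only know whether one particular number is a leader. We decide this by searching along its cycle in both directions. The complete procedure is

```
function leader(j)
    u = j;  v = j
    repeat
        u = P(u)
        if u < j return false
        if u = v return true
        v = Pinverse(v)
        if v < j return false
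        if u = v return true

function F(z)
    w = P(z)
    for e = 0, 1
        j = w + ((w + e) mod 2)
        if 1 <= j < m then
            if leader(j) then w = 2j - 1 - w
    return w
```

On a cycle of length $L$, the first $L-1$ evaluations in the search visit each of the other points once, and $u=v$ first holds at the $L$th. Thus the test is correct, and it takes $L$ evaluations for the leader. The inverse $F^{-1}$ is computed by taking $e=1,0$ and then applying $P^{-1}$.

One search can be long, but the total is small. We claim that on a cycle of length $L$ in $S$,

$$\sum_{j<m}(\text{evaluations used to test }j)\le L(1+\log_2k). \tag{4}$$

To see this, mark the points $j<m$ of the cycle in increasing order. The marks divide the cycle into gaps. Let $\Phi=\sum\gamma\log_2\gamma$, summed over the gap lengths $\gamma$. After the leader is marked, $\Phi=L\log_2L$.

Each later point $j$ splits a gap into parts of lengths $\alpha$ and $\beta$. These are the distances from $j$ to the nearest smaller points on either side, so the test of $j$ takes at most $2\min(\alpha,\beta)$ evaluations. At the same time $\Phi$ falls by

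$$(\alpha+\beta)\,H\!\left(\frac{\alpha}{\alpha+\beta}\right)\ge2\min(\alpha,\beta),$$

where $H$ is the binary entropy. (The inequality holds because $H$ is concave, with $H(0)=H(1)=0$ and $H(\frac12)=1$.) At the end there are at most $k$ gaps, so $\Phi\ge L\log_2(L/k)$ by convexity. The points other than the leader therefore cost at most $L\log_2k$, which proves Eq. (4).

Now let $z$ run through $S$. At the start of each of the two rounds, $w$ also runs through $S$. A number $j$ with $1\le j<m$ is tested exactly twice, namely when $w=j-1$ and when $w=j$ in the round of its own parity. By Eq. (4), the total number of evaluations is at most

$$|S|+2|S|(1+\log_2k).$$

This completes the proof of (A).

In practice only part of the cycle is traversed. The maximal ergodic theorem [9] says that if a non-negative function has mean $\mu$, the fraction of starting points from which some forward time average exceeds $\mu/\epsilon$ is at most $\epsilon$. So for all but a fraction $\epsilon$ of the starting points in $S$, and for every $n$ simultaneously, the first $n$ steps take at most $n(3+2\log_2k)/\epsilon$ evaluations.

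## Examples of Mappings

Any product of fixed-point shears has an easily computed inverse, so (A) applies to Eq. (1) and to the rotations and scalings of Ref. 2. It also applies in more dimensions, with $z$ formed by concatenating the coordinates. For $M=2^{48}$ and $m=N$, every orbit has period $2^{96}\approx8\times10^{28}$, and the average cost is at most 195 evaluations per step.

With $m=N$, the time average along any one orbit over a period equals the average over the lattice. Moreover $F^nz=P^nz$ unless one of $z,Pz,\dots,P^{n-1}z$ is an altered point. For an observable with $|f|\le1$, the lattice averages of $f(z)f(F^nz)$ and $f(z)f(P^nz)$ therefore differ by at most $4n(c-1)/N$.

For $P=Q^*$ there is a much cheaper choice, $m=M$. The numbers less than $M$ are the points of the axis, and we saw that a cycle contains at most two of them. Thus $k=2$, and *all the orbits which meet the axis are joined into one cycle at an average cost of at most five evaluations per step*.

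The length of this cycle can be found in the random model which gives $T\sim N^{1/2}$. Round $g$ to an odd integer, so that $B$ has no fixed points, and model $B$ by a uniformly random involution without fixed points. Start from a point $z$ off the axis and apply $B,J,B,J,\dots$ in turn. Each application of $B$ selects a point uniformly from those not yet paired.

If the selected point is $Jz$, the chain closes without meeting the axis, and $z\notin S$. If it is one of the $M$ points of the axis, then $z\in S$. Otherwise the chain continues. The odds of the two endings are $1:M$ at every stage, so the expected length of the cycle is

$$N-\frac{N-M}{M+1}>N-N^{1/2}. \tag{5}$$

(The corresponding asymptotic estimate for general pairs of involutions is in Ref. 4.) Equation (5) is a statement about the model. The bound of five evaluations holds for $Q^*$ itself.

## Realization with Time Reversal

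The mapping (3) need not be reversible. Indeed we have shown that no single cycle on the full lattice can be reversed by $J$. The obstruction, however, is only the set of fixed points of $J$, and a staggered lattice avoids them.

**(B)** *Let $X$ be the lattice of $N=M^2/2$ points with $y$ odd. For any $g$, there is a permutation $F$ of $X$ which is a single cycle and satisfies $JFJ=F^{-1}$ exactly. For each $z$ there is a $z'$ within distance 2 of $z$ such that $F(z)$ is within distance 8 of $Q(z')$. The point $F(z)$ is computed from $z$ alone with a fixed number of registers, using on average at most $6+4\log_2N$ applications of $J$ or $B$.*

If $g$ has Lipschitz constant $\kappa$, it follows that $F(z)$ is within $12+2\kappa$ units of $Q(z)$.

We begin by taking $g^*$ to be the multiple of 4 nearest to $g$. Both $J$ and $B$ then map $X$ to itself. Neither has a fixed point there, since $y\ne0$ and $2y+g^*(x)\equiv2\pmod4$. Join each point to its images under $J$ and under $B$. The resulting graph falls into closed *loops*, along which the two kinds of edge alternate.

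Number the points of $X$ by $x+M(y-1)/2$. Call the least point of each loop its leader, and form $\sigma$ from these leaders as in Eq. (3), with $m=N$. Both $\sigma$ and $\sigma^{-1}$ move a point a distance of at most 2. As before, the exchanges form a tree whose vertices are now the loops.

Let $\tau$ exchange two points $u$ and $v$ on different loops. Replacing $B$ by $\tau B\tau$ replaces the edges $\{u,Bu\}$ and $\{v,Bv\}$ by $\{v,Bu\}$ and $\{u,Bv\}$, and changes nothing else. The two loops are thereby opened and joined into one. The new involution again has no fixed points, so we can repeat the operation for each edge of the tree. It follows that $J$ and $\sigma B\sigma^{-1}$ form a single loop through all of $X$.

Next we cut this loop. The two points

$$z_\pm=\bigl(0,\,-\tfrac12g^*(0)\pm1\bigr)$$

belong to $X$ and are exchanged by $B$. Let $B_0$ fix these two points and agree with $B$ elsewhere. We define

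$$B'=\sigma B_0\sigma^{-1},\qquad F=JB'. \tag{6}$$

Since $J$ and $B'$ are involutions, $JFJ=F^{-1}$. Their graph is the single loop with one edge removed. It is thus a path $v_1,\dots,v_N$ in which $J$ exchanges $v_{2i-1}$ with $v_{2i}$, while $B'$ exchanges $v_{2i}$ with $v_{2i+1}$ and fixes both ends. Consequently $F$ is the single cycle

$$v_1\to v_2\to v_4\to\cdots\to v_N\to v_{N-1}\to v_{N-3}\to\cdots\to v_3\to v_1 .$$

To estimate the error, put $z'=\sigma^{-1}z=(x',y')$ and compare $\sigma B_0z'$ with $(x',-y'-g(x'))$. The rounding of $g$ and the change from $B$ to $B_0$ each contribute at most 2 to the second coordinate. The action of $\sigma$ contributes at most 2 to each coordinate. The difference $(\xi,\eta)$ therefore has $|\xi|\le2$ and $|\eta|\le6$. Applying $J$ gives $F(z)-Q(z')=(\xi-\eta,-\eta)$, which has size at most 8.

Finally, the search for a leader goes around a loop by applying $J,B,J,\dots$ in one direction and $B,J,B,\dots$ in the other. Equation (4) holds unchanged, with $k=N$. Equation (6) contains four rounds of exchanges, so each number is tested at most four times in a period. Adding the applications of $B_0$ and $J$ gives an average of at most $2+4(1+\log_2N)$, which proves (B).

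## Limits on the Speed

It is natural to ask whether the logarithm can be removed, or whether every step can be made cheap. We examine both questions for methods which, like (A), use $P$ only by evaluating it.

By a *scheme* we mean a deterministic procedure which receives $z$, evaluates $P(z)$, makes any further evaluations of $P$ or $P^{-1}$, and returns $F_P(z)$. We require $F_P$ to be a single cycle for every permutation $P$. The procedure may use unlimited storage and arithmetic, but it retains nothing between calls. Each evaluation reveals one *arc* $u\to P(u)$.

**(C)** *Let $N\ge2$, and choose $P$ and $z$ uniformly at random. If a scheme has $F_P(z)\ne P(z)$ with probability $a$, then its number of evaluations $t$ has mean*

$$\langle t\rangle\ge\ln\frac1{a+1/N}-1. \tag{7}$$

The bound is a harmonic sum over cycle lengths, like those for electing a leader on a ring [10]. Let $\ell$ be the period of $z$ under $P$, and fix $L<N$. Every cycle of length $L$ must contain an altered point, and the mean number of such cycles is $1/L$. Hence

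$$\Pr\bigl(F_P(z)\ne P(z),\ \ell=L\bigr)\ge\frac1{LN}. \tag{8}$$

Let $E$ be the event that $t\ge L$ or $F_P(z)\ne P(z)$. Run the scheme until it halts or has made $L-1$ evaluations. We then know whether $E$ occurs, and we know $s\le L-1$ arcs. If these arcs close the cycle of $z$, then $\ell<L$.

Otherwise $z$ lies on one of $N-s$ open chains, counting isolated points as chains. The unknown arcs link these chains by a uniformly random permutation. The cycle of $z$ may thus be generated by ordering the other chains at random and appending the first $i$ of them, where $i$ is independent of the order and uniform on $0,\dots,N-s-1$. For each order, at most one $i$ gives length $L$.

In either case the conditional probability of $\ell=L$ is at most $1/(N-L+1)$. Together with Eq. (8), this gives

$$\frac1{LN}\le\Pr(E,\ \ell=L)\le\frac{\Pr(t\ge L)+a}{N-L+1}.$$

So $\Pr(t\ge L)\ge1/L-b$, where $b=a+1/N$. Since $a>0$, we have $1/b<N$. Summing over $1\le L\le1/b$ gives Eq. (7).

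A random permutation has on average at most $1+\ln N$ cycles, so (A) with $m=N$ has $a\le2(\ln N)/N$. By Eq. (7), any scheme with $a\le N^{-\delta}$, for fixed $0<\delta\le1$, costs at least $\delta\ln N-2$. Among these schemes, (A) is optimal up to a constant factor.

Our last result places no restriction on the number of altered points.

**(D)** *Suppose that a scheme on the $M\times M$ lattice always has $F_P(z)$ within distance $r$ of $P(z)$, where $r$ is a positive integer. If it never makes more than $q$ evaluations, then*

$$q\ge\left(\frac{M}{72(4r+1)}\right)^{1/2}. \tag{9}$$

Let $\rho=F_PP^{-1}$. A value $\rho(w)$ is found by evaluating $P^{-1}(w)$ and then running the scheme, which reveals at most $q$ arcs in all. The parity of $\rho$ is that of its number of inversions, that is, of pairs $w<w'$ with $\rho(w)>\rho(w')$.

A pair can be inverted only if its rows differ by at most $2r$, or if one of its points lies in the first or last $r$ rows. There are at most $(4r+1)MN$ such pairs. Each is tested by a procedure which reveals at most $2q$ arcs.

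Choose $P$ and a set $Z$ of three points independently and uniformly. Consider the six permutations $P\pi$, where $\pi$ permutes $Z$. Each is uniform and independent of $Z$. The probability that a given test, run on a given one of the six, reveals at least two arcs starting in $Z$ is at most $3(2q/N)^2$. The probability that this happens for any test and any of the six is at most

$$6\,(4r+1)MN\cdot\frac{12q^2}{N^2}=\frac{72(4r+1)q^2}{M}.$$

If Eq. (9) fails, we can therefore fix $P$ and $Z$ so that it never happens.

Consider the six runs of one test. If one of them reveals no arc starting in $Z$, all six are identical. Otherwise each reveals exactly one such arc. That arc belongs to exactly one other of the six permutations, and the run on that permutation is identical. In both cases the test reports an inversion an even number of times.

The six permutations $\rho$ thus have an even total number of inversions. However, all single cycles on $N$ points have the same parity, while exactly three of the $P\pi$ are odd. Exactly three of the six $\rho$ are then odd. This contradiction proves (D), and shows that the cost in (A) can be logarithmic only as an average.

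## Conclusions

We have raised the period of a fixed-point mapping from a statistical estimate of order $N^{1/2}$ to a guaranteed value of $N$, the largest possible. The added error is at most two units in the last place, and the average cost is $O(\log N)$ evaluations per step. For Eq. (1), a staggered lattice gives the full period together with exact time reversal. Alternatively, five evaluations per step suffice to join all the orbits which meet the symmetry axis.

The costs quoted are proved operation counts, and no timings have been made. The lower bounds concern schemes which accept arbitrary permutations. They leave open whether the logarithm can be avoided by altering many points or by using the form of a particular $g$. Finally, a long period does not by itself make long-time statistics accurate. An orbit which visits every lattice point must eventually cross the invariant curves of the exact mapping, so this effect of round-off still has to be assessed in each application.

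## References

1. F. Rannou, *Astron. and Astrophys.* **31**, 289 (1974).
2. C. F. F. Karney, *Particle Accelerators* **19**, 213 (1986).
3. D. J. D. Earn and S. Tremaine, *Physica D* **56**, 1 (1992).
4. J. A. G. Roberts and F. Vivaldi, *Nonlinearity* **22**, 1965 (2009); arXiv:0905.4135.
5. P. D. Lax, *Comm. Pure Appl. Math.* **24**, 133 (1971).
6. S. Alpern, *Invent. Math.* **32**, 263 (1976); see also P.-A. Guihéneuf, arXiv:1212.3117, Theorem 20 and Lemma 22.
7. C. J. A. Jansen, W. G. Franx, and D. E. Boekee, *IEEE Trans. Inform. Theory* **37**, 1475 (1991).
8. F. E. Fich, J. I. Munro, and P. V. Poblete, *SIAM J. Comput.* **24**, 266 (1995).
9. A. M. Garsia, *J. Math. Mech.* **14**, 381 (1965).
10. J. Pachl, E. Korach, and D. Rotem, *J. Assoc. Comput. Mach.* **31**, 905 (1984).
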